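\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cyc}{\mathcal{Z}^{\dagger}}
\newcommand{\Mer}{\mathcal{M}^{\times}}
\newcommand{\Ana}{\mathcal{A}^{\times}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
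\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Meas}{Meas}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title{On rigid meromorphic cocycles for simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darmon--Vonk and Gehrmann proved that divisors of rigid meromorphic cocycles for inner forms of $\SL_2$ are algebraic.
We treat all almost simple groups over number fields.
In degrees below the real rank $r$ the divisor of a cocycle vanishes.
In degree $r$, outside the Hilbert modular case, it is supported on finitely many orbits of algebraic divisors.
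Non-zero divisors in this degree occur only for orthogonal groups and for one family of unitary groups over totally real fields, and we construct cocycles for both.
The main tools are an algebraicity theorem for stabilizers of analytic subvarieties and a spectral sequence for homology with Steinberg coefficients.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}
The rigid meromorphic cocycles of Darmon and Vonk \cite{DV} are cohomology classes of $\SL_2(\Z[1/p])$ with coefficients in meromorphic functions on Drinfeld's upper half plane.
Their definition is analytic, and yet the zeros and poles of a parabolic cocycle form finitely many orbits of real quadratic points.
Gehrmann (\cite{Ge1}, Theorem 14) extended this to inner forms of $\SL_2$ over number fields by means of Bieri--Eckmann duality.
He observed that a theory of singular moduli requires a totally real ground field, and he suggested passing to other groups.

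Darmon, Gehrmann and Lipnowski \cite{DGL} have since developed a theory for orthogonal groups over $\Q$, in which the divisor of a cocycle is by definition a Kudla--Millson divisor.
Cohomology with values in rational quadratic cycles was computed in the lowest degree for arithmetic subgroups of anisotropic orthogonal groups in \cite{Ge2}.
Gehrmann and Sprehe \cite{GS} computed it for divisors and $p$-arithmetic groups of anisotropic quaternary forms split at $p$, and showed that the group of cocycles has infinite rank in that case.
In these works only algebraic cycles are admitted as coefficients.

We admit all analytic divisors, and all simply connected almost simple groups $G$ over a number field $F$ whose real rank $r$ is positive.
The upper half plane is replaced by any $G(F_\p)$-stable open subspace of a flag variety that is obtained by removing algebraic subvarieties.
The degrees of most interest are those up to $r$, because only cocycles of such degrees can be evaluated at fixed points of tori.
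Our main result, Theorem \ref{main}, describes the divisors in this range.
Below degree $r$ they vanish.
In degree $r$ they are finite sums of analogues of Kudla--Millson divisors, and in particular algebraic, unless $F=\Q$ and $G$ is a Hilbert modular group.

Apart from this exception, the theorem also determines the groups to which the theory extends.
An absolutely almost simple group has cocycles of degree $r$ with non-zero divisor if and only if $F$ is totally real and $G$ is one of the following:
\begin{itemize}
\item the spin group of a quadratic space;
\item the special unitary group of a hermitian space over a quadratic field extension $E/F$, where $\p$ does not split in $E$ and the space is definite at all real places that do not split in $E$.
\end{itemize}
For these groups and small enough level we construct a group of cocycles of infinite rank.
In higher degrees we prove algebraicity below a group-theoretic bound (Theorem \ref{higher}).
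For division algebras of prime degree acting on Drinfeld's space this covers every degree below the dimension of the Archimedean symmetric space, as in the quaternionic case.
We do not determine the first degree in which transcendental classes appear for a given group, but it can be as small as $r+1$ (Remark \ref{sharp}).

Following \cite{Ge1}, we use duality to reduce to the homology of stabilizers.
Three further ingredients are needed.
First, the stabilizer of an analytic subvariety in an arithmetic group is again arithmetic (Corollary \ref{stab}).
Second, we bound its homology with coefficients in the Steinberg module of $G$.
For this we adapt to unipotent subgroups the arguments of Quillen \cite{Qu} and Webb \cite{We} on posets of $p$-subgroups.
Third, the symmetric space of a proper reductive subgroup has codimension at least $r$.
For irreducible symmetric spaces this inequality, and the list of spaces for which it is sharp, are due to Berndt and Olmos \cite{BO1,BO2}.
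We give an algebraic proof that also determines the subgroups and their rational forms.

\subsection*{Setup}
Let $F$ be a number field and $\p$ a place above the prime $p$.
Let $\C_p$ be a completed algebraic closure of $F_\p$, and $\overline F$ the algebraic closure of $F$ in $\C_p$.
Let $G$ be a simply connected almost $F$-simple group such that $G(F\otimes_\Q\R)$ has real rank $r\geq1$.
We speak of the \emph{Hilbert modular case} if $F=\Q$ and $G=\Res_{F'/\Q}\SL_2$ with $F'$ totally real.
The group $\SL_2$ over a ground field $F\neq\Q$ does not fall under this case.

Algebraic subgroups $H\subseteq G$ are defined over $F$ unless stated otherwise, and $H_\p=H(F_\p)$.
We fix a $\p$-arithmetic subgroup $\Gamma\subseteq G(F)$, which need be neither torsion-free nor a congruence subgroup.
By finiteness of class numbers,
\begin{equation}\label{class}
H_\p=K\cdot(\Gamma\cap H(F))\quad\text{for some compact set }K\subseteq H_\p.
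\end{equation}
Recall that $\Gamma$ has a neat normal subgroup of finite index, and that every subgroup of a neat group has connected Zariski closure.

Reductive groups are connected.
For a reductive group $R$ let $\rk R$ be its $F$-rank, $z_R$ the $F$-rank of its centre, and $\St_R$ its Steinberg module.
Let $d_R$ be the codimension of a maximal compact subgroup in $R(F\otimes_\Q\R)$.
Arithmetic subgroups of $R(F)$ act with finite covolume on a symmetric space of dimension $d_R-z_R$, whose orientation module we call $o_R\cong\Z$.
By \cite{BS}, Section 11.4, a neat arithmetic subgroup is a duality group of dimension $d_R-\rk R$ with dualizing module $\St_R\otimes o_R$.
We put $d=d_G$ and $q=\rk G$.
Since $G(F\otimes_\Q\R)$ is connected, $G(F)$ acts trivially on $o_G$, and we fix a generator.

\section{$p$-adic symmetric spaces}

\subsection{Cycles on $p$-adic symmetric spaces}
Analytic spaces are Berkovich spaces over $\C_p$.
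Let $\cF$ be a flag variety of $G_{\C_p}$ of positive dimension, with its canonical model over $\overline F$.
We fix a non-empty $G_\p$-stable open subset
$$X\subseteq\cF^\an$$
whose complement is a (possibly infinite) union of analytifications of closed subvarieties of $\cF$.
Examples are Drinfeld's spaces, the basic weakly admissible period domains \cite{DOR}, and the spaces $X_p$ of \cite{DGL}.
The space $X$ is locally compact and a countable union of compact sets, and $G_\p$ acts continuously on it.

\begin{Lem}\label{identity}
Let $\phi\colon C\to\cF^\an$ be a morphism from a smooth connected analytic curve, or the analytification of a morphism from a smooth connected variety.
Then $\phi^{-1}(X)$ is connected or empty.
In particular, if $Z\subseteq X$ is a closed analytic subset and $\dim\phi^{-1}(Z)=\dim C$, then $\phi^{-1}(Z)=\phi^{-1}(X)$.
\end{Lem}
\begin{proof}
Suppose that $C$ is a curve and $\phi^{-1}(X)\neq\emptyset$.
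The complement of $\phi^{-1}(X)$ is a union of proper closed analytic subsets, so it consists of $\C_p$-points.
Each of these has an open disc as a neighbourhood, and the non-classical points of a disc form a connected dense subset.
Hence $\phi^{-1}(X)$ is connected.
The case of a variety follows, because $\C_p$-points are dense and any two lie in the image of a smooth connected algebraic curve.
Finally, a smooth connected analytic space is irreducible.
\end{proof}

A \emph{prime cycle} is an irreducible closed analytic subset $Z\subsetneq X$.
For a set $\cS$ of prime cycles let $\Cyc(\cS)$ be the group of functions $\cS\to\Z$ such that every compact subset of $X$ meets only finitely many members of the support.
The set of all prime divisors gives the group $\Div^\dagger(X)$.
There is an exact sequence
$$0\longrightarrow\Ana\longrightarrow\Mer\xrightarrow{\ \Div\ }\Div^\dagger(X),$$
where $\Ana$ and $\Mer$ are the groups of invertible analytic and non-zero meromorphic functions on $X$.
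For a set $\cS$ of prime divisors, $\Mer(\cS)$ is the preimage of $\Cyc(\cS)$.
A prime cycle is \emph{algebraic} if it equals $X\cap Y^\an$ for a closed subvariety $Y\subseteq\cF$ defined over $\overline F$.

Let $H\subseteq G_{\C_p}$ be a connected subgroup.
We call $Z$ \emph{$H$-invariant} if $H(\C_p)x\cap X\subseteq Z$ for all $x\in Z(\C_p)$.
If $Z$ is invariant under $H_1$ and $H_2$, it is invariant under the group they generate.
Indeed, the map $(H_1\times H_2)^m\to\cF$, $(h_j)\mapsto h_1\cdots h_{2m}x$, sends a neighbourhood of the identity into $Z$, and Lemma \ref{identity} applies.
So there is a largest connected $F$-subgroup $G_Z\subsetneq G$ under which a prime cycle $Z$ is invariant.

\begin{Lem}\label{dense}
Let $H\subseteq G$ be connected with a dense orbit on $\cF$.
Every $H$-invariant prime divisor is of the form $X\cap Y^\an$, where $Y$ is an irreducible component of the complement of that orbit.
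In particular, it is algebraic.
The prime divisors that arise from all reductive such $H$ lie in finitely many $G_\p$-orbits.
\end{Lem}
\begin{proof}
An invariant prime divisor $Z$ cannot meet the dense orbit, so it lies in some $Y^\an$ with $Y$ of codimension one.
Lemma \ref{identity}, applied to the smooth locus of $Y$, shows that $X\cap Y^\an$ is irreducible.
Thus it equals $Z$.

A connected group that normalizes $H$ preserves the dense orbit and hence $Y$.
If $H$ is reductive, we may therefore enlarge it to $H^{\mathrm{der}}T$, where $T$ is a maximal torus of the centralizer of $H^{\mathrm{der}}$.
These groups form finitely many geometric conjugacy classes, because semisimple subgroups do \cite{Ri}.
They form finitely many $G_\p$-conjugacy classes by \cite{Se1}, Section III.4.4, Theorem 5.
Each of them preserves only finitely many prime divisors.
\end{proof}

\subsection{Stabilizers of cycles}
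A cycle that is stable under $\exp(\xi)$ is tangent to the vector field $\xi$.
This does not imply invariance under an algebraic group locally, as the germ $y=x^a$ with irrational $a\in\Z_p$ shows.
For closed subsets of $X$ it does.

\begin{Thm}\label{closure}
Let $Z\subseteq X$ be a closed analytic subset, and let $\gamma$ be an element of a compact subgroup of $G_\p$ with $\gamma Z=Z$.
Then $Z$ is invariant under the identity component of the Zariski closure of $\gamma^\Z$.
\end{Thm}
\begin{proof}
After passing to a power we have $\gamma=\exp(\xi)$ with $\xi$ as small as we like.
Let $\xi=\xi_s+\xi_n$ be the Jordan decomposition and $T\subseteq G_{\C_p}$ the smallest torus whose Lie algebra contains $\xi_s$.
It commutes with $\xi_n$.
For $x\in Z(\C_p)$, the map $t\mapsto\exp(t\xi)x$ sends a small closed disc into $X$ and infinitely many of its points into $Z$.
So it sends that disc into $Z$.

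It suffices to show that $Z$ is $T$-invariant.
Indeed, then $\exp(t\xi_n)x\in Z$ for small $t$.
By Lemma \ref{identity}, $Z$ is invariant under $T\cdot\exp(\C_p\xi_n)$, and this group contains $\gamma$.
Suppose that the largest subtorus $T_0\subseteq T$ under which $Z$ is invariant is proper.
Choose a character $\chi\neq1$ of $T/T_0$.
By minimality of $T$ we have $d\chi(\xi_s)\neq0$.

\emph{Step 1: the integral curve contains many roots of unity.}
Let $\widehat T\subseteq T^\an$ be the open unit polydisc around $1$.
As the logarithm is \'etale,
$$\{(u,t)\in\widehat T\times\mathbb{A}^{1,\an}\mid\log u=t\xi_s\}$$
is a smooth analytic group of dimension one.
Let $C$ be its identity component, and let $W$ be the group of $\zeta\in T[p^\infty]$ with $(\zeta,0)\in C$.
Lemma \ref{identity}, applied to $(u,t)\mapsto u\exp(t\xi_n)x$, gives
\begin{equation}\label{roots}
Wx\cap X\subseteq Z\quad\text{for all }x\in Z(\C_p).
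\end{equation}

We claim that $\chi(W)$ is infinite.
Suppose that $\chi^N$ is trivial on $W$ for some $N\geq1$.
Given any closed disc $\mathbb B$ around $0$, choose $m$ such that $\exp(p^mt\xi_s)$ converges on $\mathbb B$.
The equation $u^{p^m}=\exp(p^mt\xi_s)$ defines a $T[p^m]$-torsor over $\mathbb B$.
Its component through the identity lies in $C$, and is a Galois covering of $\mathbb B$ whose group is contained in $W$.
So $\chi(u)^N$ descends to an analytic function on $\mathbb B$, which equals $\exp(Nt\,d\chi(\xi_s))$ near $0$.
As the exponential series has finite radius of convergence, this is impossible for large $\mathbb B$.

The group $W$ is the sum of a finite group and copies of $\mu_{p^\infty}$.
Hence there is $b\in X_*(T)\otimes\Z_p$ with $\langle\chi,b\rangle\neq0$ and $\zeta^b\in W$ for all $\zeta\in\mu_{p^\infty}$.
Let $S\subseteq T$ be the smallest subtorus with $b\in X_*(S)\otimes\Z_p$.
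Then $S\not\subseteq T_0$, and $\nu\mapsto\langle\nu,b\rangle$ is injective on $X^*(S)$.

\emph{Step 2: these roots of unity converge to the Gauss point $\eta$ of $S^\an$.}
Let $\zeta_m$ be a primitive $p^m$-th root of unity.
Let $f=\sum_\nu c_\nu\nu$ be a regular function on $S$ with $|f(\eta)|=\max|c_\nu|=1$.
The series $(1+y)^a$, $a\in\Z_p$, are linearly independent in $\overline{\mathbb F}_p[[y]]$, because $\overline{\mathbb F}_p[[y]]/(y^{p^m})$ is the group ring of $\Z/p^m$.
Therefore
$$g(y)=\sum_\nu c_\nu(1+y)^{\langle\nu,b\rangle}\in\mathcal O_{\C_p}[[y]]$$
has non-zero reduction, of order $e$ say.
It follows that $|g(y)|=|y|^e$ whenever $|y|<1$ is close enough to $1$.
Thus $|f(\zeta_m^b)|=|g(\zeta_m-1)|$ tends to $1$, which means that $\zeta_m^b\to\eta$.

Now fix $x\in Z(\C_p)$ and let $\psi\colon S^\an\to\cF^\an$ be its orbit map.
The point $\eta$ lies on no proper algebraic subvariety, so it belongs to the open set $\psi^{-1}(X)$.
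By \eqref{roots} and Step 2 it belongs to $\psi^{-1}(Z)$.
The reduction of the completed residue field of $\eta$ has transcendence degree $\dim S$ over $\overline{\mathbb F}_p$.
Hence $\dim\psi^{-1}(Z)=\dim S$ (\cite{Be}, Section 9.1).
By Lemma \ref{identity}, $Z$ is $S$-invariant, which contradicts $S\not\subseteq T_0$.
\end{proof}

\begin{Cor}\label{stab}
The stabilizer of a prime cycle $Z$ in a neat arithmetic subgroup $\Gamma_0\subseteq G(F)$ is $\Gamma_0\cap G_Z(F)$.
\end{Cor}
\begin{proof}
The group $G_Z(F)$ preserves $X$ and hence $Z$.
If $\gamma\in\Gamma_0$ stabilizes $Z$, the Zariski closure of $\gamma^\Z$ is a connected $F$-group.
It lies in $G_Z$ by Theorem \ref{closure}.
\end{proof}

\section{Reductive subgroups}

\subsection{Subgroups of small codimension}\label{small}
We call a reductive subgroup $R\subseteq G$ \emph{extremal} if $d-d_R=r$.

\begin{Pro}\label{index}
Every reductive subgroup $R\subsetneq G$ satisfies $d-d_R\geq r$.
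It is extremal if and only if one of the following holds for some totally real field $F'\supseteq F$.
In both cases $R$ is the identity component of the stabilizer of the line spanned by a vector $v\in V$ with $\langle v,v\rangle=1$.
\begin{enumerate}
\item[(O)] $G=\Res_{F'/F}\Spin(V)$ for a quadratic space $V$ over $F'$ of dimension $n\geq4$, whose signature $(a,b)$ satisfies $a\geq b$ at every real place.
\item[(U)] $G=\Res_{F'/F}\SU(V)$ for a hermitian space $V$ of rank $n\geq2$ over a quadratic \'etale algebra $E/F'$, which is definite at every real place that does not split in $E$.
\end{enumerate}
\end{Pro}
\begin{proof}
View the Lie algebras $\fr\subseteq\fg$ over $\Q$, so that $\fg$ is simple.
By Mostow's theorem there is a Cartan decomposition $\fg_\R=\mathfrak k\oplus\fs$ compatible with $\fr_\R$.
Thus $\fg=\fr\oplus\fm$, where $\fm=\fr^\perp$ for the Killing form.
The kernel of the action of $\fr$ on $\fm$ is an ideal of $\fg$, so it is zero.

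Let $\fb\subseteq\fr_\R\cap\fs$ be maximal abelian, with weight spaces $\fm^\lambda\subseteq\fm_\R$.
The Cartan involution interchanges $\fm^\lambda$ and $\fm^{-\lambda}$.
Hence
$$d-d_R=\dim(\fm_\R\cap\fs)=\dim(\fm^0\cap\fs)+\tfrac12\sum_{\lambda\neq0}\dim\fm^\lambda.$$
The first term is at least $r-\dim\fb$, because $\fb\oplus(\fm^0\cap\fs)$ is the centralizer of $\fb$ in $\fs$.
The second is at least $\dim\fb$, because the weights span $\fb^*$.
This proves the inequality.

Suppose that $R$ is extremal.
Then $\fb\neq0$ since $d>r$.
The non-zero weights are a basis of $\fb^*$ and its negative, each with multiplicity one.
So some $h\in\fb$ acts on $\fm_\C$ with eigenvalues $1,-1,0,\dots,0$.
Let $e$ and $f$ be eigenvectors for $1$ and $-1$.
Decompose $\fm_\C$ into irreducible $\fr_\C$-modules, and let $W$ and $W'$ be the summands containing $e$ and $f$.
Put $\fm_1=W+W'$, and let $\fm_2$ be the sum of the other summands.
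The ideal $\fr_1\subseteq\fr_\C$ generated by $h$ kills $\fm_2$.
So it acts faithfully on $\fm_1=[\fr_1,\fm_1]$, and $\fm_1\perp\fm_2$.

If $W=W'$, put $\fl=\mathfrak{so}(W)$; here $\dim W\geq3$.
Otherwise $W$ and $W'$ are isotropic and dual to each other, and we put $\fl=\mathfrak{gl}(W)\subseteq\mathfrak{so}(\fm_1)$.
In both cases $\fr_\C$ acts on $\fm_1$ through a subalgebra $\fl'\subseteq\fl$.
The element $h$ grades $\fl$ in degrees $-1,0,1$, and $x\mapsto xe$ is an isomorphism from $\fl_{-1}$ to $\ker(h|_W)$.
By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $e$ generates $W$ under $\fl'_{-1}$.
So $\fl'_{-1}=\fl_{-1}$, and using $f$ we get $\fl'_1=\fl_1$.
As $h$ and $\fl_{\pm1}$ generate $\fl$, we conclude that $\fr_1=\fl$.

The normalizer of $\fr_1$ in $\fg_\C$ is $\mathfrak n=\fr_\C\oplus\fm_2$.
It acts on $\mathfrak n^\perp=\fm_1$ through the normalizer of $\fl$ in $\mathfrak{so}(\fm_1)$, which is $\fl$.
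Thus $\mathfrak n=\fr_1\oplus\mathfrak z$, where the kernel $\mathfrak z$ of this action is an ideal of $\fg_\C$.
Consequently $\fg_1=\fr_1\oplus\fm_1$ is the complementary ideal, and $(\fg_1,\fr_1)$ is a direct factor of the pair $(\fg_\C,\fr_\C)$.

Put $n=\dim W+1$.
If $\fl=\mathfrak{gl}(W)$, the roots of $\fg_1$ are $\epsilon_i-\epsilon_j$ and $\pm\epsilon_i$, so this factor is $(\mathfrak{sl}_n,\mathfrak{gl}_{n-1})$.
If $\fl=\mathfrak{so}(W)$, it is $(\mathfrak{so}_n,\mathfrak{so}_{n-1})$.
For $n=4$ this holds because $\dim\fg_1=6$ and $\fr_1$ is not an ideal of $\fg_1$.
For $n\geq5$ there is no non-zero equivariant map $\Lambda^2W\to W$, so the pair is symmetric, and Cartan's classification identifies it.

Let $F'\supseteq F$ be the field of elements of the centroid of $\fg$ that preserve $\fr$.
The projection onto $\fg_1$ is a primitive idempotent of $F'\otimes_\Q\C$.
So $(\fg,\fr)$ is an $F'$-form of $(\fg_1,\fr_1)$.
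An automorphism of the latter pair is determined by its restriction to $\fm_1$, which is an isometry normalizing $\fl$.
The automorphism group is therefore $\mathrm O_{n-1}$, respectively $\GL_{n-1}\rtimes\Z/2$.
This is also the automorphism group of the split datum $(V,v)$, respectively $(E,V,v)$.
By Galois descent, $(G,R)$ comes from such a datum over $F'$.

It remains to compare the contributions of an Archimedean place of $F'$ to $d-d_R$ and to $r$:
$$\begin{array}{l|c|c}
&d-d_R&r\\\hline
\text{orthogonal, signature }(a,b)&b&\min(a,b)\\
\text{orthogonal, complex}&n-1&\lfloor n/2\rfloor\\
\text{unitary, real and split in }E&n-1&n-1\\
\text{unitary, signature }(a,b)&2b&\min(a,b)\\
\text{unitary, complex}&2(n-1)&n-1
\end{array}$$
The sums agree exactly under the stated conditions.
\end{proof}

An extremal subgroup $R$ has finite index in its normalizer.
It also has a dense orbit on the full flag variety, and hence on $\cF$.
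To describe this orbit it suffices to consider one factor of $(G,R)$ over $\C_p$.

In the orthogonal case, let $\ell$ be the isotropic line of a flag.
The group $\SO(v^\perp)$ is transitive on isotropic lines $\ell\not\perp v$, and the stabilizer of $\ell$ surjects onto $\SO(\ell^\perp/\ell)$.
So the complement of the dense orbit is the prime divisor $\{\ell\perp v\}$.

In the unitary case the factor is $\GL(W)\subseteq\SL(W\oplus\C_pv)$.
Let $\ell$ and $\ell'$ be the line and the hyperplane of a flag.
The pairs with $\ell\not\subseteq W$ and $v\notin\ell'$ correspond to the pairs $(w,\lambda)\in W\times W^*$ with $\lambda(w)=1$.
These form one orbit, and the stabilizer surjects onto $\GL(\ell'/\ell)$.
So the complement of the dense orbit is the union of the prime divisors $\{\ell\subseteq W\}$ and $\{v\in\ell'\}$.
For $n\geq3$ the subgroup $\SL(W)$ has the same dense orbit.

\begin{Def}
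For a reductive subgroup $R\subseteq G$ with connected centralizer $C_G(R)$ put
$$\delta(R)=d-d_R+z_R-\rk C_G(R).$$
Let $\alpha$ be the minimum of $\delta(R)$ over all reductive $R$ without a dense orbit on $\cF$.
\end{Def}

If $G$ is anisotropic, then simply $\delta(R)=d-d_R$.

\begin{Cor}\label{delta}
Every reductive $R\subsetneq G$ satisfies $\delta(R)\geq r$.
Suppose that we are not in the Hilbert modular case.
\begin{enumerate}[(i)]
\item We have $\alpha>r$.
\item Suppose that $\delta(R)=r$ and that a maximal split torus $A\subseteq C_G(R)$ is non-trivial.
Then $\dim A=1$, and every $R$-invariant prime divisor is invariant under a maximal parabolic subgroup with Levi subgroup $C_G(A)$.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $A\subseteq C_G(R)$ be a maximal split torus.
The reductive group $R'=RA\neq G$ is isogenous to $R\times\mathbb G_m^e$ with $e=\dim A-z_R$.
If $F$ has $s$ Archimedean places, then
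$$\delta(R)=d-d_{R'}+(s-1)e\geq r.$$
In case of equality $R'$ is extremal, so $F$ is totally real, and either $R=R'$ or $F=\Q$.
If $A=1$, then $R=R'$ has a dense orbit.
If $A\neq1$, then $z_{R'}>0$, so we are in case (U) with $E=F'\times F'$.
Thus $G=\Res_{F'/F}\SL_n$, $\dim A=1$ and $R'=C_G(A)=\Res_{F'/F}\GL_{n-1}$.
Outside the Hilbert modular case we have $R=R'$ or $n\geq3$.
As $R$ contains the derived group of $R'$, the two groups have the same dense orbit.
Each divisor in its complement is preserved by the stabilizer of $W$ or by that of the line through $v$.
Now apply Lemma \ref{dense}.
\end{proof}

\subsection{Homology with Steinberg coefficients}
The \emph{corank} of a parabolic subgroup $P\subseteq G$ is the $F$-rank of the centre of a Levi subgroup.
We allow $P=G$, which has corank $0$.

\begin{Pro}\label{steinberg}
Let $H\subseteq G$ be any connected subgroup and $\Lambda\subseteq H(F)$ a neat arithmetic subgroup.
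There is a spectral sequence
$$E^1_{k,m}=\bigoplus_P\HH_{m-\rk R+z_R}(\Lambda\cap P,\St_R)\ \Longrightarrow\ \HH_{k+m-q}(\Lambda,\St_G),$$
compatible with conjugation and transfer.
Here $P$ runs through the $\Lambda$-conjugacy classes of parabolic subgroups of corank $k$ for which $R=(H\cap P)^\circ$ is reductive.
The summand of $P$ vanishes for $m>d_R-z_R$ and equals $o_R^{\Lambda\cap P}$ for $m=d_R-z_R$.
Moreover,
\begin{equation}\label{bound}
k+d_R-z_R\leq d-\delta(R).
\end{equation}
\end{Pro}
\begin{proof}
Let $C_{k,j}$ be the free abelian group on the tuples $(P;U_1\subsetneq\dots\subsetneq U_j)$, where $j\geq0$, $P$ has corank $k$, and the $U_l$ are non-trivial unipotent subgroups of $H\cap P$.
The augmented simplicial differentials of the Tits building and of the poset of unipotent subgroups make this a bounded double complex $C(H)$.

A unipotent subgroup $U\neq1$ lies in the unipotent radical of a proper parabolic subgroup $Q$ (\cite{BT}, Section 8).
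No parabolic subgroup opposite to $Q$ contains $U$.
So the convex subcomplex of the building fixed by $U$ has a simplex with no opposite in it.
Such a subcomplex is contractible (\cite{Se2}, Th\'eor\`eme 2.1).
Hence $C_{\bullet,j}$ is exact for $j\geq1$.
The total complex is thus quasi-isomorphic to $C_{\bullet,0}$, that is, to $\St_G$ placed in degree $q$.

Next fix $P$ and put $R=(H\cap P)^\circ$.
The corresponding summand of $C_{k,\bullet}$ is the augmented chain complex $\mathcal U(R)$ of the poset of non-trivial unipotent subgroups of $R$.
If $R$ has unipotent radical $N\neq1$, the inclusions $U\subseteq UN\supseteq N$ contract this poset, and $\mathcal U(R)$ is exact.
If $R$ is reductive, form the same double complex with $R$ in place of both $G$ and $H$.
The summands of the proper parabolic subgroups are exact by what was just said.
So the preceding paragraph shows that $\mathcal U(R)$ is canonically quasi-isomorphic to $\St_R$ placed in degree $\rk R-z_R$.

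Filtering the $\Lambda$-hyperhomology of $C(H)$ by $k$ gives the spectral sequence and its functoriality.
The group $\Lambda\cap P$ is a neat arithmetic subgroup of $R(F)$, so the statements about the summands follow from duality.
Finally, a reductive subgroup of $P$ lies in a Levi subgroup.
Hence $k\leq\rk C_G(R)$, which is \eqref{bound}.
\end{proof}

\section{Rigid meromorphic cocycles}

\subsection{Cycle valued cohomology classes}
Besides ordinary cohomology we consider
$$\HH^i_c(\Gamma,M)=\HH^{i-q}(\Gamma,\Hom(\St_G,M)),$$
which for inner forms of $\SL_2$ is the theory used in \cite{Ge1}.
The subscript $*$ stands for either $c$ or nothing.
For a prime cycle $Z$ let $\delta(Z)$ be the minimum of $\delta(R)$ over all reductive $R\subseteq G_Z$.
Thus $\delta(Z)\geq r$.
Let $\delta_c(Z)$ be $d$ minus the cohomological dimension of a neat arithmetic subgroup of $G_Z(F)$.

For $\Gamma$-stable sets $\cS'\subseteq\cS$ of prime cycles we have
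\begin{equation}\label{split}
\Cyc(\cS)=\Cyc(\cS')\oplus\Cyc(\cS\smallsetminus\cS').
\end{equation}
A cohomology class is \emph{supported on $\cS'$} if it comes from the first summand.

\begin{Pro}\label{vanish}
Let $\cS$ be a $\Gamma$-stable set of prime cycles.
\begin{enumerate}[(i)]
\item If $\delta_*(Z)>i$ for all $Z\in\cS$, then $\HH^i_*(\Gamma,\Cyc(\cS))=0$.
\item If $\delta_*(Z)\geq i$ for all $Z\in\cS$ and $\cS$ lies in finitely many $G_\p$-orbits, then every class in $\HH^i_*(\Gamma,\Cyc(\cS))$ is supported on finitely many $\Gamma$-orbits.
\end{enumerate}
\end{Pro}
\begin{proof}
By the Hochschild--Serre spectral sequence we may assume that $\Gamma$ is neat.
Let $\Gamma_0\subseteq\Gamma$ be arithmetic.
Choose $\Gamma_0$-stable compact sets $\emptyset=\Omega_0\subseteq\Omega_1\subseteq\cdots$ whose interiors cover $X$.
Let $\cS_n$ be the set of $Z\in\cS$ that meet $\Omega_n$ but not $\Omega_{n-1}$.
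Then $\Cyc(\cS)=\prod_n\Z[\cS_n]$ as $\Gamma_0$-modules.
Duality gives
$$\HH^j(\Gamma_0,M)=\HH_{d-q-j}(\Gamma_0,\St_G\otimes M),\qquad\HH^j_c(\Gamma_0,M)=\HH_{d-j}(\Gamma_0,M).$$
These functors commute with products and with direct sums, so
\begin{equation}\label{product}
\HH^j_*(\Gamma_0,\Cyc(\cS))=\prod_n\bigoplus_{Z\in\Gamma_0\backslash\cS_n}\HH^j_*(\Gamma_0,\Z[\Gamma_0Z]).
\end{equation}
Put $\Lambda=\Gamma_0\cap G_Z(F)$.
Corollary \ref{stab} and Shapiro's Lemma give
\begin{equation}\label{orbit}
\HH^j(\Gamma_0,\Z[\Gamma_0Z])=\HH_{d-q-j}(\Lambda,\St_G),\qquad\HH^j_c(\Gamma_0,\Z[\Gamma_0Z])=\HH_{d-j}(\Lambda,\Z).
\end{equation}
The first group vanishes for $j<\delta(Z)$ by Proposition \ref{steinberg}.
The second vanishes for $j<\delta_c(Z)$ by definition.

The Bruhat--Tits building $\mathcal B$ of $G_\p$ is contractible.
The stabilizer $\Gamma_\sigma$ of a cell is arithmetic and fixes the cell pointwise.
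So (i) follows from the spectral sequence
\begin{equation}\label{building}
E_1^{a,b}=\prod_{\sigma\in\Gamma\backslash\mathcal B,\ \dim\sigma=a}\HH^b_*(\Gamma_\sigma,\Cyc(\cS))\ \Longrightarrow\ \HH^{a+b}_*(\Gamma,\Cyc(\cS)).
\end{equation}

Let $D$ be a class as in (ii).
Let $\cS'$ be the set of $Z$ at which the restriction of $D$ to $\Gamma_0$ has a non-zero component in \eqref{product}.
As all lower cohomology vanishes, restriction to a normal subgroup of finite index is injective on $\HH^i_*(\Gamma_0,\Z[\Gamma_0Z])$, and $\Gamma_0$ permutes the components of the restricted class transitively.
Hence $\cS'$ does not depend on $\Gamma_0$, and so it is $\Gamma$-stable.
By \eqref{building} a class of degree $i$ is determined by its restrictions to vertex stabilizers.
Thus $D$ is supported on $\cS'$.
By \eqref{class} and the hypothesis on $\cS$, there is a compact subset of $X$ that meets some member of every $\Gamma$-orbit in $\cS$.
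By \eqref{product}, the set $\Gamma\backslash\cS'$ is therefore finite.
\end{proof}

\begin{Def}
A prime divisor $Z$ is \emph{special} if $R=G_Z$ is extremal and $z_R=0$.
We then write $o_Z=o_R$.
A special divisor is \emph{proper} if, for every compact $\Omega\subseteq X$, the set
$$G(Z,\Omega)=\{g\in G_\p\mid gZ\cap\Omega\neq\emptyset\}$$
has relatively compact image in $G_\p/R_\p$.
Let $\cS^{\mathrm{pr}}$ be the set of proper special divisors.
\end{Def}

Special divisors are algebraic by Lemma \ref{dense}.

\begin{Pro}\label{degreer}
Outside the Hilbert modular case there is an isomorphism
$$\HH^r(\Gamma,\Div^\dagger(X))\cong\bigoplus_{Z\in\Gamma\backslash\cS^{\mathrm{pr}}}o_Z^{\Gamma_Z},$$
under which the summand of $Z$ consists of the classes supported on $\Gamma Z$.
If the right-hand side is viewed as a group of $\Gamma$-equivariant families $(\phi_Z\in o_Z)_{Z\in\cS^{\mathrm{pr}}}$, the isomorphism is compatible with conjugation by $G(F)$, and restriction to subgroups of finite index becomes inclusion.
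\end{Pro}

The summand of $Z$ is infinite cyclic if the stabilizer $\Gamma_Z$ preserves the orientation, and zero otherwise.
We call its elements \emph{Kudla--Millson classes}, after the construction in \cite{DGL}.

\begin{proof}
As cohomology vanishes below degree $r$, we may pass to a neat normal subgroup of finite index and take invariants afterwards.
So let $\Gamma$ be neat.

\emph{Step 1.}
Let $Z$ be a prime divisor and $P$ a parabolic subgroup of corank $k$.
Call $(Z,P)$ \emph{critical} if $R=(G_Z\cap P)^\circ$ is reductive and $k+d_R-z_R=d-r$.
By Proposition \ref{index}, the critical pairs with $k=0$ are the pairs $(Z,G)$ with $Z$ special.

Let $(Z,P)$ be critical with $k>0$, and let $L\supseteq R$ be a Levi subgroup of $P$.
By \eqref{bound} and Corollary \ref{delta} we have $\delta(R)=r$, and the split centre of $L$ is a maximal split torus of $C_G(R)$.
Part (ii) of that corollary shows that $k=1$ and that $G_Z$ is a maximal parabolic subgroup with Levi subgroup $L$.
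In particular, $Z$ is not special and $G_Z\cap P=L$.

\emph{Step 2.}
Let $\Gamma_0\subseteq\Gamma$ be arithmetic.
By \eqref{orbit}, $\HH^r(\Gamma_0,\Z[\Gamma_0Z])$ is the abutment in total degree $d-r$ of the spectral sequence of Proposition \ref{steinberg} for $H=G_Z$.
All terms of larger total degree vanish, and in degree $d-r$ only critical pairs contribute.
So this group equals $E^1_{0,d-r}$ if $Z$ is special, and it is a subgroup of $E^1_{1,d-r-1}$ otherwise.

By \eqref{product}, $\HH^r(\Gamma_0,\Div^\dagger(X))$ therefore embeds into the group of $\Gamma_0$-equivariant families $(\phi_{Z,P}\in o_R)$, indexed by critical pairs, with the following property:
\begin{enumerate}
\item[(F)] For each compact $\Omega\subseteq X$, the pairs with $\phi_{Z,P}\neq0$ and $Z\cap\Omega\neq\emptyset$ lie in finitely many $\Gamma_0$-orbits.
\end{enumerate}
The image contains all such families that vanish for $P\neq G$.
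Note that (F) does not depend on $\Gamma_0$.
The embedding comes from the $G(F)$-equivariant complex $\bigoplus_ZC(G_Z)$, so it is compatible with conjugation.
It turns restriction into inclusion: duality for $G$ turns restriction into transfer, and duality for $R$ turns transfer back into restriction on $\HH^0(\,\cdot\,,o_R)$.

By \eqref{building}, a class of degree $r$ for $\Gamma$ is a $\Gamma$-equivariant collection of classes for the vertex stabilizers which agree on edge stabilizers.
Since $\mathcal B$ is connected, the associated families all coincide.
Hence the description above also holds for $\Gamma$, with $\Gamma$-equivariant families satisfying (F).

\emph{Step 3.}
Let $\phi$ be such a family, let $\phi_{Z,P}\neq0$, and let $\Gamma_{Z,P}$ be the stabilizer of the pair.
Write $G_\p=K\Gamma$ with $K$ compact and apply (F) to $K^{-1}\Omega$.
This gives
$$G(Z,\Omega)\subseteq K'\,\Gamma_{Z,P}\quad\text{with $K'$ compact.}$$
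If $P\neq G$, then $\Gamma_{Z,P}\subseteq L(F)$, while $G(Z,\Omega)$ contains $(G_Z)_\p$ as soon as $\Omega$ meets $Z$.
Then the unipotent radical of $(G_Z)_\p$ would be compact, which it is not.
So $P=G$ and $Z$ is special.
It is proper, because $\Gamma_Z$ normalizes $G_Z$, which has finite index in its normalizer.
By Lemma \ref{dense} and Proposition \ref{vanish} (ii), only finitely many $\Gamma$-orbits occur in $\phi$.

Conversely, let $Z$ be proper and special.
By \eqref{class} we have $G(Z,\Omega)\subseteq K'\Gamma_Z$ with $K'$ compact.
The set $K'\cap\Gamma$ lies in finitely many cosets $\Gamma_0\gamma$.
So every family supported on $\Gamma Z$ satisfies (F).
\end{proof}

\begin{Rem}\label{sharp}
Let $G$ be an inner form of $\SL_2$ over $\Q$ that is split at $p$ and $\infty$, so that $r=1$.
Let $\Gamma$ be neat and $x$ a transcendental point of the $p$-adic upper half plane.
As in \cite{Ge1}, the module $\Cyc(\Gamma x)$ is coinduced from $\Z[\Gamma_0]$ for an arithmetic subgroup $\Gamma_0$.
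Its cohomology is non-zero in degree $1$ if $G$ is split, and in degree $2$ otherwise.
So the Hilbert modular case cannot simply be included in Proposition \ref{degreer}, and outside that case algebraicity can fail in degree $r+1$.
\end{Rem}

\subsection{Orthogonal and unitary groups}
In this subsection $(G,R)$ and $(V,v)$ are as in Proposition \ref{index} with $F'=F$, and we exclude the Hilbert modular case.
We put $E=F$ in case (O), and assume that $E$ is a field in case (U).

For an $F$-embedding $\sigma\colon E\to\C_p$ let $\cF_\sigma$ be the variety of isotropic lines in $V\otimes_{E,\sigma}\C_p$ in case (O), and of all lines in case (U).
A non-zero vector $u$ defines a hyperplane section $Y_u=\{\langle\,\cdot\,,u\rangle=0\}\subseteq\cF_\sigma^\an$.
If $E_\p=E\otimes_FF_\p$ is a field, let $\cL$ be the compact space of $E_\p$-lines in $V\otimes_FF_\p$, and $\cL_0\subseteq\cL$ the subspace of isotropic lines.
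We then put
$$X_V=\cF_\sigma^\an\smallsetminus\bigcup_{w\in\cL_0}Y_w.$$
This set is open because $\cL_0$ is compact.
For $u\in\cL\smallsetminus\cL_0$ the divisor $Y_u$ is irreducible and lies in no $Y_w$, so the points over its generic point belong to $X_V$.
In case (O) over $\Q$, the space $X_V$ is the one introduced in \cite{DGL}.

\begin{Lem}\label{proper}
The prime divisors $Z\subseteq X$ with $G_Z=R$ are the non-empty sets $X\cap\pi^{-1}(Y_v)$, where $\pi\colon\cF\to\cF_\sigma$ is an equivariant morphism for some $\sigma$.
Such a divisor is proper if and only if $E_\p$ is a field and $\pi(X)\subseteq X_V$.
\end{Lem}
\begin{proof}
By Section \ref{small}, the $R$-stable prime divisors of the full flag variety are the preimages of the $Y_v$.
If one of them descends to $\cF$, then the map to $\cF_\sigma$ factors through $\cF$, since $Y_v$ is ample.
Conversely, an element of $G(F)$ that preserves a non-empty set $X\cap\pi^{-1}(Y_v)$ preserves $Y_v$, and hence the line $Ev$.
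Together with Lemma \ref{dense} this proves the first claim.

If $E_\p$ is not a field, then $Y_v$ is stable under a parabolic subgroup of $G_\p$ with Levi subgroup $R_\p$, so $Z$ is not proper.
Now let $E_\p$ be a field.
The $G_\p$-orbits in $\cL\smallsetminus\cL_0$ are open, and $G_\p/R_\p$ is a finite covering of the orbit $O$ of $v$.
The closure of $O$ is $O\cup\cL_0$.
Indeed, given an isotropic vector $w$, choose an isotropic vector $w'$ orthogonal to neither $w$ nor $v$.
The split torus that scales $w$ and $w'$ inversely moves the line of $v$ towards that of $w$.

For $\Omega\subseteq X$ consider the set of $u\in\cL$ with $\pi^{-1}(Y_u)\cap\Omega\neq\emptyset$.
It is closed if $\Omega$ is compact.
It is open if $\Omega$ is open, because an isolated zero of an analytic function on a disc persists under small perturbations.
So it meets $O$ in a compact set for all compact $\Omega$ if and only if $X$ meets no $\pi^{-1}(Y_w)$ with $w\in\cL_0$.
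\end{proof}

Thus $X_V$ is the largest domain in $\cF_\sigma$ on which these divisors carry cohomology classes of degree $r$.
To lift the classes we kill the obstructions by Hecke operators, as is done for $\SL_2$ in \cite{DV,Ge1}.
Let $\Theta$ be a sum of Hecke operators $[\Gamma g\Gamma]$ with $g\in G(F)$.
Call a $G(F)$-module $M$ \emph{small} if each $\HH^j(\Gamma,M)$ is annihilated by a non-zero integral polynomial in $\Theta$.
If two terms of a short exact sequence are small, so is the third.
Any product of copies of a small module is small.
Trivial modules are small, since the groups $\HH_j(\Gamma,\Z)$ are finitely generated \cite{BS2}.
We write $\Meas$ for $\Z$-valued measures.

\begin{Lem}\label{measures}
For every parabolic subgroup $Q\subseteq G_\p$ the module $\Meas(G_\p/Q)$ is small.
\end{Lem}
\begin{proof}
We use a presentation of parabolic inductions by compact inductions, in the spirit of \cite{KS}.
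Let $Q=MN$ be a Levi decomposition.
The suitably subdivided extended building of $M$ gives a finite resolution of $\Z$ by finite sums of modules $\Z[M/K]$, with $K\subseteq M$ compact open.
Inducing from $Q$, we obtain a finite resolution of $C^\infty(G_\p/Q,\Z)$ by finite sums of modules $C_c^\infty(G_\p/KN,\Z)$.
All these groups are free abelian.
So it suffices to show that the $\Z$-dual of $C_c^\infty(G_\p/KN,\Z)$ is small.

Choose a compact open subgroup $I_0=N_0^-KN_0$ with an Iwahori factorization.
Choose $t$ in the centre of $M$ such that, in $I_m=t^mI_0t^{-m}=N_m^-KN_m$, the groups $N_m^-$ decrease to $1$ and the groups $N_m$ increase to $N$.
Send $gI_m$ to the characteristic function of $gI_mN$.
These maps are compatible with the transition maps $gI_m\mapsto\sum_{h\in N_m^-/N_{m+1}^-}ghI_{m+1}$, and so they define
$$\varinjlim_m\Z[G_\p/I_m]\longrightarrow C_c^\infty(G_\p/KN,\Z).$$

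Let $g,g'$ range over a fixed compact set.
If $gI_mN$ meets $g'I_mN$, then $g^{-1}g'\in N_m^-KnKN_m^-$, where $n\in N$ lies in a compact set independent of $m$.
For large $m$ this forces $gI_m=g'I_m$.
Hence the map above is injective.
It is also surjective, because a given function is constant on these sets $gI_mN$ for large $m$.

So $C_c^\infty(G_\p/KN,\Z)$ is the cokernel of an injective endomorphism of a direct sum of copies of $\Z[G_\p/I_0]$.
By \eqref{class} and Shapiro's Lemma, the dual of $\Z[G_\p/I_0]$ has finitely generated $\Gamma$-cohomology.
It is therefore small, and the claim follows.
\end{proof}

\begin{Pro}\label{exist}
Let $E_\p$ be a field, $X=X_V$ and $\cS_V=\{X\cap Y_u\mid u\in\cL\smallsetminus\cL_0\}$.
If $\Gamma$ lies in a sufficiently small $\p$-arithmetic congruence subgroup, then the image of
$$\HH^r(\Gamma,\Mer(\cS_V))\longrightarrow\HH^r(\Gamma,\Div^\dagger(X))$$
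has infinite rank.
\end{Pro}
\begin{proof}
By Lemma \ref{proper}, $Z=X\cap Y_v$ is proper and special.
Choose a finite place $\q\neq\p$ such that $E_\q$ is a field and $V\otimes_FF_\q$ is isotropic.
Let $\widetilde\Gamma$ be the $\{\p,\q\}$-arithmetic principal congruence subgroup of level $N$ attached to a lattice in $V$.
An element $\gamma\in\widetilde\Gamma_Z$ multiplies $v$ by a $\{\p,\q\}$-unit of $E$ that is congruent to $1$ modulo $N$.
By Chevalley's theorem \cite{Ch} we can choose $N$ such that all such units are squares.
Then $\gamma$ fixes $v$ in case (O), and its determinant on $v^\perp$ is positive at all real places of $E$ in case (U).
In both cases $\gamma$ lies in the identity component of $R(F\otimes_\Q\R)$, so it acts trivially on $o_Z$.

Let $\Gamma\subseteq\widetilde\Gamma$, and orient the members of $\widetilde\Gamma Z$ in a $\widetilde\Gamma$-equivariant way.
Proposition \ref{degreer} identifies the classes supported on $\widetilde\Gamma Z$ with the finitely supported functions on $\Gamma\backslash\widetilde\Gamma Z$.
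For $g\in\widetilde\Gamma$ the operator $[\Gamma g\Gamma]$ acts on them by $\phi\mapsto\sum_{h\in\Gamma g\Gamma/\Gamma}h\phi$.

The set $\Gamma\backslash\widetilde\Gamma Z$ is infinite.
Otherwise the $G(F_\q)$-orbit of the line $E_\q v$ would be compact, since $\Gamma$ is bounded and $\widetilde\Gamma$ is cocompact in $G(F_\q)$.
But this orbit accumulates at the isotropic lines, as in the proof of Lemma \ref{proper}.
Let $\Sigma$ be a finite symmetric generating set of $\widetilde\Gamma$, put $\Theta=\sum_{g\in\Sigma}[\Gamma g\Gamma]$, and let $D$ be the characteristic function of $\Gamma Z$.
Then $\Theta^mD$ is positive on $\Sigma^mZ$.
So the $\Theta^mD$ span a group of infinite rank, and hence they are linearly independent.

Let $\cN\subseteq\Meas(\cL)$ consist of the measures whose restriction to each compact open subset of $\cL\smallsetminus\cL_0$ is a finite combination of Dirac measures.
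Let $\cN_0\subseteq\cN$ be the kernel of the total mass.
By the last paragraph of the proof of Lemma \ref{proper}, $\Cyc(\cS_V)$ is the group of functions on $\cL\smallsetminus\cL_0$ that have finite support on each compact subset.
As $C^\infty(\cL_0,\Z)$ is free, we obtain exact sequences
$$0\to\Meas(\cL_0)\to\cN\to\Cyc(\cS_V)\to0,\qquad0\to\cN_0\to\cN\to\Z\to0.$$

We use multiplicative integrals as in the one-dimensional case (\cite{FvdP}, Section 2.7).
Choose generators of the lines in $\cL$ continuously.
For $\mu\in\cN_0$ put
$$f_\mu(x)=\lim\prod_A\langle x,u_A\rangle^{\mu(A)}.$$
The limit is over finer and finer partitions of $\cL$ into compact open sets $A$, with sample points $u_A\in A$.
If $A$ is disjoint from $\cL_0$ and contains a single atom of $\mu$, we take that atom as $u_A$.
Given an affinoid in $X$, there is a compact open neighbourhood of $\cL_0$ whose divisors $Y_u$ miss the affinoid.
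The product over this neighbourhood converges uniformly without zeros or poles, and the remaining product is eventually constant.
So $f_\mu$ is meromorphic, and its divisor is the image of $\mu$ in $\Cyc(\cS_V)$.
Another choice of generators changes $f_\mu$ by a constant.
We thus get an equivariant homomorphism $\cN_0\to\Mer(\cS_V)/\C_p^\times$.

The successive obstructions to lifting a class from $\Cyc(\cS_V)$ to $\Mer(\cS_V)$ along these maps lie in
$$\HH^{r+1}(\Gamma,\Meas(\cL_0)),\qquad\HH^r(\Gamma,\Z),\qquad\HH^{r+1}(\Gamma,\C_p^\times).$$
The space $\cL_0$ is empty or of the form $G_\p/Q$, so all three modules are small.
Hence there is a polynomial $f\neq0$ such that all the classes $f(\Theta)\Theta^mD$ lift.
They are linearly independent.
\end{proof}

\subsection{Divisors of rigid meromorphic cocycles}
By a rigid meromorphic cocycle of degree $i$ we mean any class $J\in\HH^i(\Gamma,\Mer)$.
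Its divisor is its image $\Div(J)\in\HH^i(\Gamma,\Div^\dagger(X))$.

\begin{Thm}\label{main}
Let $J$ be a rigid meromorphic cocycle of degree $i$.
In (ii) and (iii) we exclude the Hilbert modular case.
\begin{enumerate}[(i)]
\item If $i<r$, then $\Div(J)=0$.
\item If $i=r$, then $\Div(J)$ is a finite sum of Kudla--Millson classes.
In particular, it is supported on finitely many $\Gamma$-orbits of algebraic prime divisors.
If it is non-zero, then $F$ is totally real and $G$ is of type \textup{(O)}, or of type \textup{(U)} with $E$ a field.
\item Let $G$ be absolutely almost simple.
A cocycle of degree $r$ with non-zero divisor exists for some $X$ and $\Gamma$ if and only if $F$ is totally real and one of the following holds:
\begin{itemize}
\item $G\cong\Spin(V)$ for a quadratic space $V$ over $F$ of dimension at least $5$;
\item $G\cong\SU(V)$ for a hermitian space $V$ of dimension at least $2$ over a quadratic field extension $E/F$, where $\p$ does not split in $E$ and $V$ is definite at every real place that does not split in $E$.
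\end{itemize}
In these cases the cokernel of $\HH^r(\Gamma,\Ana)\to\HH^r(\Gamma,\Mer)$ has infinite rank for $X=X_V$ and all sufficiently small $\Gamma$.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (i) follows from Corollary \ref{delta} and Proposition \ref{vanish}.
Part (ii) follows from Propositions \ref{degreer} and \ref{index}.
If $G$ is absolutely almost simple, then $F'=F$ in Proposition \ref{index}.
So the conditions in (iii) are necessary by (ii) and Lemma \ref{proper}.

Conversely, let $V$ be as in (iii) and choose a non-isotropic vector $v$.
In the orthogonal case, use weak approximation to arrange that at each real place the sign of $\langle v,v\rangle$ occurs at least as often in the signature as the opposite sign.
After dividing the form by $\langle v,v\rangle$ we can apply Proposition \ref{exist}.
\end{proof}

We turn to arbitrary degrees.
Let $\cS_{*,i}$ be the set of prime divisors with $\delta_*(Z)\leq i$, and let $\iota_*$ be the least $i$ for which this set is non-empty.

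\begin{Thm}\label{higher}
Let $i\geq0$.
\begin{enumerate}[(i)]
\item The divisor of every class in $\HH^i_*(\Gamma,\Mer)$ is supported on $\cS_{*,i}$.
\item The divisor of a rigid meromorphic cocycle of degree $i<\alpha$ is supported on algebraic prime divisors.
If moreover $i=\iota$, it is supported on finitely many $\Gamma$-orbits.
\item Suppose that every divisor on $X$ is principal.
Then $\HH^i_*(\Gamma,\Ana)\to\HH^i_*(\Gamma,\Mer)$ is an isomorphism for $i<\iota_*$.
For $i=\iota_*$ and every $\Gamma$-stable set $\cS$ of prime divisors, $\HH^i_*(\Gamma,\Mer(\cS))$ maps isomorphically onto the group of classes whose divisor is supported on $\cS$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (i), apply Proposition \ref{vanish} (i) to the complement of $\cS_{*,i}$ and use \eqref{split}.
If $\delta(Z)<\alpha$, then $Z$ is invariant under a reductive group with a dense orbit.
So (ii) follows from Lemma \ref{dense} and Proposition \ref{vanish} (ii).
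In (iii) we have $\Mer/\Mer(\cS)=\Cyc(\cS')$, where $\cS'$ is the complement of $\cS$ in the set of prime divisors.
This module has no cohomology below degree $\iota_*$.
The long exact sequence gives both claims, the first with $\cS=\emptyset$.
\end{proof}

\begin{Rem}
In the setting of \cite{Ge1}, the group $G_x$ is trivial unless $x$ is a quadratic point, and then it is the norm one torus of $F(x)$.
By Dirichlet's unit theorem, $d-\delta_c(x)$ is the number of Archimedean places that split in $F(x)$.
Hence $\iota_c=d-r$.
Theorem \ref{higher} and Proposition \ref{vanish} (ii) thus contain parts (i)--(iii) of Theorem 14 of \textit{loc.~cit.}
Its part (iv), on infinite rank, is generalized here only in degree $r$.
\end{Rem}

\begin{Cor}
Let $G$ be the norm one group of a central division algebra over $F$ of prime degree $n$ that is split at $\p$, and let $X\subseteq\mathbb P^{n-1,\an}$ be Drinfeld's space.
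The divisor of every rigid meromorphic cocycle of degree $i<d$ is supported on hyperplanes that are stable under maximal $F$-tori, and are therefore defined over $\overline F$.
\end{Cor}
\begin{proof}
As $G$ is anisotropic, $\delta(Z)<d$ implies that $G_Z$ contains a non-trivial torus.
The maximal tori of $G$ are norm one tori of field extensions of degree $n$.
The Galois group acts irreducibly on their rational character groups, because its image in $S_n$ contains an $n$-cycle.
So every non-trivial torus of $G$ is maximal.
Such a torus has a dense orbit whose complement consists of $n$ hyperplanes, and Lemma \ref{dense} applies.
\end{proof}

Drinfeld's space has trivial Picard group \cite{Ju}, so Theorem \ref{higher} (iii) applies to it as well.

\subsection{Values at special points}
Let $\Gamma$ be neat, and let $x\in X(\C_p)$ be a point whose stabilizer $\Gamma_x$ is an arithmetic subgroup of a torus.
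Then $\Gamma_x$ is free abelian of rank at most $r$.
If $x$ lies on no member of $\cS$, restriction and evaluation define a map
$$\HH^i(\Gamma,\Mer(\cS))\longrightarrow\HH^i(\Gamma_x,\C_p^\times).$$
The target vanishes for $i>r$, while divisors vanish for $i<r$.
So this construction attaches values to cocycles with non-zero divisor only in degree $r$.
Outside the Hilbert modular case, it does so only for the groups in Theorem \ref{main} (ii).

The unitary family does have such points.
Let $F=\Q$, let $E$ be real quadratic, and let $E'$ be totally real of degree $n\geq3$ such that $E\otimes E'\otimes\Q_p$ is a field.
Take $V=EE'$ with the form $\mathrm{Tr}_{EE'/E}(a\bar b)$.
The elements of norm one to both $E$ and $E'$ form a torus in $\SU(V)$ that is split over $\R$ and anisotropic over $\Q_p$.
Its arithmetic subgroups have rank $n-1=r$, and its fixed points in $\cF_\sigma$ lie on no $E_p$-rational hyperplane.
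Hence all cocycles of Proposition \ref{exist} have values in $\C_p^\times$ at these points, well-defined up to inversion.
We leave open whether these values are algebraic, as the conjectures of \cite{DV,DGL} would suggest.

\end{document}
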